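\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\def\expect{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\sN{\mathtt{N}}
\def\err{{\mathcal E}}
\newcommand\ind[1]{{1}_{\{#1\}}}

\begin{document}

\title{The Accuracy of the Erlang Fixed Point in Arbitrary Loss Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loss networks have a product-form equilibrium whose partition function is out of reach at realistic sizes, so blocking probabilities are routinely estimated by the Erlang fixed point. This approximation has long been expected to be accurate whenever routing is diverse, but equilibrium proofs have been confined to highly symmetric networks, or to a fixed network whose links become large. We settle the question for arbitrary topologies with fixed routing. If routes have at most $k$ links, the traffic-weighted sum of the squared errors is at most $2k+6$ times the sum, over pairs of links, of the squared traffic they share, whatever the capacities. More generally, for bounded $k$, the mean error vanishes uniformly over capacities if and only if one explicit parameter of the offered traffic tends to zero. Under diverse routing with bounded loads and capacities, accuracy on every single route holds for $k=2$ and can fail for $k=3$. The proofs write blocking probabilities as ratios of rare-event probabilities for independent Poisson variables, and recover these order-one ratios from a large-deviations rate function.
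\end{abstract}

\keywords{Loss network, product-form solution, Erlang fixed point, diverse routing, large deviations}


\maketitle

\section{Introduction}

In a loss network, a call needs one circuit on each link of its route, and it is lost if any of these links is full. The model describes circuit switching and many other systems in which several resources must be held at once~\cite{Kel91,ZaZ11}. Its stationary distribution is of product form, but computing the partition function is \#P-complete~\cite{LMK94}. The standard remedy is the Erlang fixed point, also called the reduced-load approximation. It treats the links as if they blocked independently, with each link offered the traffic that the other links let through. Kelly~\cite{Kel86} proved that the resulting equations have a unique solution.

The approximation has been justified in two limiting regimes. In the first, the network is fixed while capacities and traffic grow in proportion~\cite{Kel86}; see~\cite{HuK89,JLS08} for refinements. In the second, known as diverse routing, the links keep their size while the network grows, so that any two links share little traffic. Asymptotic exactness in this regime was proved by Whitt~\cite{Whi85} for symmetric networks, and star networks and related families were analyzed by Ziedins and Kelly~\cite{ZiK89} and Hunt~\cite{Hun95}. These results support the expectation, discussed in the surveys~\cite{Kel91,ZaZ11}, that diversity alone makes the approximation accurate. To our knowledge, this has remained unproved without symmetry. Propagation of chaos on finite time intervals, as in~\cite{GrM93}, does not by itself give information about equilibrium.

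The difficulty is that correlations need not decay with distance: loss networks on trees exhibit phase transitions~\cite{ZaZ99}. A similar obstacle appears in combinatorics, where a network with unit capacities is a random matching in a hypergraph. Kahn and Kim~\cite{KaK98} found the asymptotic probability that a vertex of a regular graph of large degree is unmatched, and Lee~\cite{Lee24} disproved the conjectured extension to linear hypergraphs.

In this paper, we bound the error of the Erlang fixed point in every network, with no assumption on topology, symmetry, capacities or correlation decay. We also determine exactly for which traffic patterns the approximation is asymptotically correct at all capacities. The criterion contains both classical regimes, as well as networks that mix small and large links and belong to neither.

Our starting point is the method of Jelenkovi\'c, Kondev, Mohapatra and Mom\v{c}ilovi\'c~\cite{JKM20} for closed growth networks. They represent a product-form law through independent random variables and write the probabilities of interest as ratios. The intractable factors cancel, and the limit of each ratio is given by the derivative of a large-deviations rate function. Their large deviations are those of a single sum. Here there is one constraint per link, the number of links is unbounded, and Cram\'er's theorem is not available, so the main work is to establish the rate function.

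{\em Notation.} For a vector $x$ indexed by routes and distinct links $j,l$, let
\[
|x|:=\sum_r x_r,\qquad x(j):=\sum_{r\ni j}x_r,\qquad x(j,l):=\sum_{r\ni j,l}x_r .
\]
Sums over $\{j,l\}$ run over unordered pairs of distinct links. We write $1_r$ for the indicator vector of the links of route $r$, $e_j$ for a unit vector, and $\vee$ for the maximum. As usual, $0\log 0=0$.

{\em Methodology and summary of the results.} Let $\nu_r$ be the traffic on route $r$ and $C_j$ the capacity of link $j$. If $\sN_r$ are independent Poisson variables with means $\nu_r$, the probability that a call on route $r$ is accepted equals
\begin{equation}
a_r=\frac{\Pr[\sN(j)\le C_j-\ind{j\in r}\text{ for all }j]}{\Pr[\sN(j)\le C_j\text{ for all }j]}. \label{eq:intro}
\end{equation}
Both probabilities are typically exponentially small in the size of the network. Our candidate for their exponent is the value of Kelly's convex program~\cite{Kel86}, whose optimizer gives the fixed-point estimate $\hat a_r$. Lemma~\ref{lem:local} shows that removing one circuit from each link of $r$ changes this value by almost exactly $\log \hat a_r$. Hence, the exponential of the candidate nearly solves the linear equation satisfied by the partition function, and a comparison argument shows that the two are close. Tilting the traffic then turns this logarithmic estimate into an estimate of the ratios~\eqref{eq:intro}. For routes of at most $k$ links, the outcome is Theorem~\ref{thm:diverse}:
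\[
\sum_r \nu_r (a_r-\hat a_r)^2\le (2k+6)\sum_{\{j,l\}}\nu(j,l)^2 .
\]
Theorem~\ref{thm:general} extends the analysis to heavily used links by splitting them into smaller ones, and Theorem~\ref{thm:converse} shows that the resulting condition is necessary. Theorems~\ref{thm:two} and~\ref{thm:three} concern individual routes.

Several of our tools are standard. Obtaining means from a free energy by tilting is classical in statistical mechanics, and bounds of a similar shape are known for mean-field approximations of strongly log-concave densities~\cite{LMY24}. The proof of Theorem~\ref{thm:two} adapts the contraction arguments used for matchings~\cite{KaK98,BGK07}. The example in Theorem~\ref{thm:three} exploits an unstable tree recursion, in the spirit of~\cite{ZaZ99,Lee24}.

{\em Organization.} Section~\ref{sec:model} defines the model and the approximation, and Section~\ref{sec:ld} introduces the rate function. The theorems are stated in Section~\ref{sec:results}, while Section~\ref{sec:ext} discusses their uses and limits. The appendices contain the probabilistic representation, two technical lemmas and the remaining proofs.

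\section{Model}
\label{sec:model}

The network has finitely many links and routes. Link $j$ has $C_j\ge 1$ circuits and lies on at least one route. Each route $r$ is a nonempty set of at most $k$ links, where $k\ge2$. Calls on route $r$ arrive as a Poisson process of rate $\nu_r>0$ and have independent unit-mean holding times. An accepted call occupies one circuit on every link of its route. The stationary vector $N$ of calls in progress has the law~\cite{Kel91}
\begin{equation}
\Pr[N=n]=\frac{1}{Z(\nu,C)}\prod_r\frac{\nu_r^{n_r}}{n_r!},\qquad n(j)\le C_j\text{ for all }j, \label{eq:pf}
\end{equation}
where $Z(\nu,C)$ is the partition function. The acceptance probability $a_r$ is the probability that no link of $r$ is full.

For an isolated link with $c\ge0$ circuits and load $\rho\ge0$, define
\[
z_c(\rho):=\sum_{i=0}^c\frac{\rho^i}{i!},\qquad u_c(\rho):=\frac{z_{c-1}(\rho)}{z_c(\rho)},\qquad m_c(\rho):=\rho\,u_c(\rho),
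\]
with $z_{-1}:=0$. Thus, $1-u_c$ is Erlang's loss formula and $m_c$ is the carried load. The Erlang fixed point is the solution of
\begin{equation}
q_j=u_{C_j}(\rho_j),\qquad \rho_j=\sum_{r\ni j}\nu_r\prod_{l\in r\setminus\{j\}}q_l . \label{eq:efp}
\end{equation}
We use one result from the literature: \eqref{eq:efp} has exactly one solution with all $q_j\in[0,1]$~\cite{Kel86}. The estimated acceptance probabilities and carried traffic are
\[
\hat a_r:=\prod_{j\in r}q_j,\qquad \hat x_r:=\nu_r\hat a_r ,
\]
so that $\hat x(j)=m_{C_j}(\rho_j)$. We measure accuracy by the mean squared error seen by an arriving call,
\[
\err:=\frac{1}{|\nu|}\sum_r\nu_r(a_r-\hat a_r)^2 .
\]

The proofs also involve networks in which some capacities are zero. A route is then called {\em open} if all its links have positive capacity. Since $u_0=0$, a link of zero capacity has $q_j=0$, and \eqref{eq:efp} reduces to the equations for the open routes. In particular, the solution is still unique.

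\section{Preliminary large-deviations results}
\label{sec:ld}

We begin with a single link. For $c\ge1$, the next lemma shows that $m_c$ is an increasing bijection from $[0,\infty)$ to $[0,c)$. We may therefore regard the acceptance probability as a function $Q_c$ of the carried load, and define
\[
Q_c(m_c(\rho)):=u_c(\rho),\qquad I_c(m):=-\int_0^m\log Q_c(v)\,dv,\quad 0\le m\le c .
\]
Set $I_0(0):=0$, and $I_c(m):=\infty$ for $m>c$. Each $I_c$ is nonnegative and nondecreasing.

\begin{lemma}\label{lem:link}
Let $c\ge1$ and $\rho>0$, and write $u=u_c(\rho)$, $m=m_c(\rho)$ and $\Delta=m_c(\rho)-m_{c-1}(\rho)$.
\begin{enumerate}
\item[(i)] The function $m_c$ is strictly increasing, and $Q_c$ is nonincreasing and $1$-Lipschitz.
\item[(ii)] One has $\Delta=-\dfrac{d\log u}{d\log\rho}=(c-m)\Big(\dfrac1u-1\Big)$ and $0\le\Delta\le\dfrac{\rho}{1+\rho}$.
\item[(iii)] One has $-m\log u-I_c(m)=\log z_c(\rho)-m$.
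\item[(iv)] $I_c(v)$ is nonincreasing in $c\ge 0$, and $I_c(v)\le1+\frac12\log\lceil v\rceil$ for $0<v\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be a Poisson variable of mean $\rho$ conditioned on $K\le c$, so that $\expect K=m$ and $\Pr[K<c]=u$. Primes denote derivatives in $\log\rho$. Then $(\log z_c)'=m$, $m'=\mathrm{Var}(K)>0$ and
\[
-u'=\mathrm{Cov}(K,\ind{K=c})=(1-u)(c-m).
\]
Since $K-\ind{K=c}$ is a nondecreasing function of $K$, we have $0\le-u'\le m'$, which gives (i). Next, $\Delta=-(\log u)'$ and $m'=m(1-\Delta)$. The inequality $-u'\le m'$ thus reads $\Delta\le\rho(1-\Delta)$, and (ii) follows. Both sides of (iii) vanish as $\rho\to0$, and both have derivative $m\Delta$.

The function $m\log\sigma-\log z_c(\sigma)$ is concave in $\log\sigma$ and stationary at $\sigma=\rho$. Hence, (iii) can be written as
\[
I_c(m)=\sup_{\sigma>0}\{m\log(\sigma/m)+m-\log z_c(\sigma)\},\qquad 0<m<c,
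\]
and the monotonicity in $c$ follows (at $m=c$, by continuity). For $\rho\ge1$, the bound $z_c(\rho)\ge\rho^m/c!$ gives $I_c(m)\le m-m\log m+\log c!$. Letting $\rho\to\infty$ yields $I_c(c)\le\log(c!\,e^c/c^c)\le1+\frac12\log c$. Finally, $I_c(v)\le I_{\lceil v\rceil}(\lceil v\rceil)$.
\end{proof}

For a network with capacities $C\ge0$, define
\[
F(x):=\sum_r x_r\Big(1+\log\frac{\nu_r}{x_r}\Big)-\sum_jI_{C_j}(x(j)),\qquad B(\nu,C):=\max_{x\ge0}F(x).
\]
We will show that $|\nu|-B(\nu,C)$ is the large-deviations exponent of the denominator in~\eqref{eq:intro}. By Lemma~\ref{lem:link}(iv), $B$ is nondecreasing in $C$. The following lemma is a quantitative form of the duality behind the convex program of~\cite{Kel86}.

\begin{lemma}\label{lem:dual}
Given loads $\sigma_j\ge0$, let $p_j=u_{C_j}(\sigma_j)$, $m_j=m_{C_j}(\sigma_j)$, $w_r=\nu_r\prod_{j\in r}p_j$ and
\[
G(\sigma):=|w|+\sum_j\big(\log z_{C_j}(\sigma_j)-m_j\big).
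\]
Then $B(\nu,C)\le G(\sigma)$. If $w(j)\le m_j$ for all $j$, then also
\[
B(\nu,C)\ge F(w)\ge G(\sigma)-\sum_{j:\,C_j\ge1}\frac{(m_j-w(j))^2}{2p_j}.
\]
In particular, $B(\nu,C)=G(\rho)=F(\hat x)$ at the Erlang fixed point.
\end{lemma}

\begin{proof}
Let $F(x)>-\infty$, so that $x$ vanishes on the routes that are not open. Substituting $\log\nu_r=\log w_r-\sum_{j\in r}\log p_j$ and using Lemma~\ref{lem:link}(iii), we obtain
\[
G(\sigma)-F(x)=\sum_{r\text{ open}}\Big(w_r-x_r-x_r\log\frac{w_r}{x_r}\Big)+\sum_{j:\,C_j\ge1}\int_{x(j)}^{m_j}\log\frac{Q_{C_j}(v)}{p_j}\,dv .
\]
Every term is nonnegative, because $Q_{C_j}$ is nonincreasing and $Q_{C_j}(m_j)=p_j$. For $x=w$, the first sum vanishes, and by Lemma~\ref{lem:link}(i) the integrand is at most $(m_j-v)/p_j$. At the fixed point, $w=\hat x$ and $w(j)=m_j$.
\end{proof}

The next result plays the role of the local limit lemma in~\cite{JKM20}, but it is a statement about the rate function itself. At the fixed point, for each link with $C_j\ge1$, let
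\[
\alpha_j:=1-u_{C_j-1}(\rho_j)/u_{C_j}(\rho_j).
\]
Lemma~\ref{lem:link}(ii) implies
\begin{equation}
0\le\alpha_j\le1,\qquad \alpha_j\hat x(j)=m_{C_j}(\rho_j)-m_{C_j-1}(\rho_j)\le1 . \label{eq:alpha}
\end{equation}

\begin{lemma}[Local estimate]\label{lem:local}
Let $C\ge0$ and let $r$ be an open route. Then $d_r:=B(\nu,C-1_r)-B(\nu,C)-\log\hat a_r$ satisfies
\[
-\frac k2\sum_{j\in r}\alpha_j^2\sum_{l\ne j:\,C_l\ge1}\frac{\hat x(j,l)^2}{q_l}\;\le\; d_r\;\le\sum_{\{j,l\}\subset r}\hat x(j,l).
\]
\end{lemma}

\begin{proof} See Appendix~\ref{sec:prooflocal}. \end{proof}

\section{Main results}
\label{sec:results}

The results are arranged in three subsections. The first treats diverse routing, the second gives the general criterion, and the third concerns individual routes.

\subsection{Diverse routing}

Let $S(\nu):=\sum_{\{j,l\}}\nu(j,l)^2$. This quantity does not depend on the capacities.

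\begin{theorem}\label{thm:diverse}
For every network and all capacities $C\ge0$,
\begin{equation}
-\frac k2\,S(\nu)\le\log Z(\nu,C)-B(\nu,C)\le\frac12\,S(\nu). \label{eq:logZ}
\end{equation}
Moreover,
\begin{equation}
\sum_r\nu_r(a_r-\hat a_r)^2\le(2k+6)\,S(\nu). \label{eq:main}
\end{equation}
\end{theorem}

\begin{proof} See Appendix~\ref{sec:proofdiverse}. \end{proof}

\begin{corollary}[Diverse routing]\label{cor:diverse}
If no two links share more than $\epsilon$ units of traffic, then $\err\le(2k+6)\binom k2\epsilon$.
\end{corollary}

\begin{proof}
Each route contains at most $\binom k2$ pairs of links, so that
\begin{equation}
\sum_{\{j,l\}}\nu(j,l)\le\binom k2|\nu| . \label{eq:pairs}
\end{equation}
Hence, $S(\nu)\le\binom k2\epsilon|\nu|$.
\end{proof}

\begin{remark}[Symmetric networks]
Suppose that there are $J$ identical links, each offered traffic $\lambda$, and that all sets of $k$ links are routes with equal traffic. Then $\nu(j,l)=\lambda(k-1)/(J-1)$ and all routes have the same error. Corollary~\ref{cor:diverse} thus recovers the limit of~\cite{Whi85}, with a rate that is uniform in the capacity.
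\end{remark}

\begin{remark}[Sharpness]
For one route of traffic $\nu$ through two links of unit capacity, $\log Z=\nu-\nu^2/2+O(\nu^3)$ and $B=\nu-\nu^2+O(\nu^3)$ as $\nu\to0$. The upper bound in~\eqref{eq:logZ} therefore has the best possible constant.
\end{remark}

\subsection{General regime}

Theorem~\ref{thm:diverse} is not informative when links share a large amount of traffic. However, a heavily used link fluctuates little in relative terms, which suggests normalizing the overlaps. Define
\[
\theta_{jl}:=\frac{\nu(j,l)}{(1\vee\nu(j))(1\vee\nu(l))},\qquad \theta:=\frac1{|\nu|}\sum_{\{j,l\}}\nu(j,l)\,\theta_{jl}.
\]
Since $\nu(j,l)$ exceeds neither $\nu(j)$ nor $\nu(l)$,
\begin{equation}
\theta_{jl}\le\min\Big\{\nu(j,l),\ \frac{\nu(j,l)}{\nu(j)\vee\nu(l)},\ \frac1{\nu(j)\vee\nu(l)}\Big\}. \label{eq:theta}
\end{equation}
Thus, $\theta_{jl}$ is small if the shared traffic is small in absolute or in relative terms, and also if either link is heavily used.

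\begin{theorem}\label{thm:general}
For every network and every integer $M\ge1$,
\[
\err\le(2k+6)M^2\theta+22k\,\frac{1+\log M}{M}.
\]
In particular, $\err\le42\,k\,\theta^{1/3}\big(1+\log(1/\theta)\big)$ when $0<\theta\le1$.
\end{theorem}

\begin{proof} See Appendix~\ref{sec:proofgeneral}. \end{proof}

The condition that $\theta$ be small cannot be weakened.

\begin{theorem}\label{thm:converse}
For every $k\ge2$ and $\theta_0>0$, there is a $\delta>0$ with the following property. For any routes and traffic with $\theta\ge\theta_0$, there are capacities for which $\err\ge\delta$.
\end{theorem}

\begin{proof} See Appendix~\ref{sec:proofconverse}. \end{proof}

Together, the two theorems give the criterion.

\begin{corollary}[Asymptotic exactness]\label{cor:iff}
Along any sequence of networks with routes of at most $k$ links, $\sup_C\err\to0$ if and only if $\theta\to0$.
\end{corollary}

\begin{remark}[Large links]
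By~\eqref{eq:pairs} and~\eqref{eq:theta}, $\theta\le\binom k2/\min_j\nu(j)$. In the regime of~\cite{Kel86}, each route carries a fixed fraction of the offered traffic, so Theorem~\ref{thm:general} gives asymptotic exactness on every route. Sharper rates are known for a fixed network~\cite{HuK89,JLS08}. The point here is that the bound does not depend on the number of links or routes.
\end{remark}

\subsection{Individual routes}

When $\err$ is small, the routes with a noticeable error are offered a small fraction of the traffic. Whether such routes can exist under diverse routing depends on the route length.

\begin{theorem}\label{thm:two}
Let $k=2$, and suppose that $\nu(j)\le M$, $C_j\le\bar C$ and $\nu(j,l)\le\epsilon$ for all links. Then every route satisfies
\[
\big|\log(a_r/\hat a_r)\big|\le3(1+M)^3\,\bar C\,\epsilon .
\]
\end{theorem}

\begin{proof} See Appendix~\ref{sec:prooftwo}. \end{proof}

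\begin{theorem}\label{thm:three}
For every $\epsilon>0$, there is a network with $k=3$, unit capacities, and $\nu(j)\le19$ and $\nu(j,l)\le\epsilon$ for all links, in which some route has $|a_r-\hat a_r|\ge1/200$.
\end{theorem}

\begin{proof} See Appendix~\ref{sec:proofthree}. \end{proof}

\begin{remark}[Averaging]
Theorem~\ref{thm:three} shows that the average in Corollary~\ref{cor:diverse} cannot be replaced by a maximum over routes. Unlike in the matching example of~\cite{Lee24}, the traffic offered to each link stays bounded.
\end{remark}

\section{Extensions and discussion}
\label{sec:ext}

We first describe a family of networks outside both classical regimes. Small access links are attached to a core of arbitrary topology, and every core link is offered at least $T$ units of traffic. Any two access links share at most $\epsilon$ units. An access link may send all its traffic through a single core link, so routing need not be diverse, and the access links do not grow. Nevertheless, \eqref{eq:pairs} and~\eqref{eq:theta} give $\theta\le\binom k2(\epsilon\vee T^{-1})$, and Theorem~\ref{thm:general} applies.

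Uniformity in the capacities matters when the approximation is used for design. Suppose that an accepted call on route $r$ earns $w_r\in[0,1]$. By the Cauchy--Schwarz inequality, the true revenue $\sum_rw_r\nu_ra_r$ and its estimate $\sum_rw_r\nu_r\hat a_r$ differ by at most $|\nu|\sqrt{\err}$. Hence, maximizing the estimate over any finite set of capacity vectors loses at most $2|\nu|\sup_C\sqrt{\err}$ relative to the true optimum over that set. If $\theta\to0$, the loss per offered call vanishes.

Our results have limits. They concern fixed routing with one circuit per link, and do not cover multirate calls or alternative routing. Theorems~\ref{thm:diverse} and~\ref{thm:general} bound absolute errors, so they give no relative accuracy for very small blocking or acceptance probabilities. Finally, we do not claim that the powers of $\epsilon$ in Corollary~\ref{cor:diverse} and of $\theta$ in Theorem~\ref{thm:general} are optimal.

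\appendix

\section{Probabilistic representation}
\label{sec:pr}

Let $\sN_r$ be independent Poisson variables with means $\nu_r$. By~\eqref{eq:pf},
\begin{equation}
Z(\nu,C)=e^{|\nu|}\,\Pr[\sN(j)\le C_j\text{ for all }j], \label{eq:rep}
\end{equation}
and $N$ is distributed as $\sN$ conditioned on this event. For an open route, the feasible states that can accept one more call on $r$ are exactly the states that are feasible for $C-1_r$. Shifting $n_r$ by one in~\eqref{eq:pf} therefore gives
\begin{equation}
a_r=\frac{Z(\nu,C-1_r)}{Z(\nu,C)},\qquad \expect N_r=\nu_ra_r , \label{eq:ratio}
\end{equation}
which proves~\eqref{eq:intro}. The same shift yields
\begin{equation}
\frac{d}{dt}Z(t\nu,C)=\sum_{r\text{ open}}\nu_r\,Z(t\nu,C-1_r),\qquad Z(0,C)=1, \label{eq:ode}
\end{equation}
and, for $0\le i<C_j$,
\begin{equation}
(i+1)\,\Pr[N(j)=i+1]=\sum_{r\ni j}\nu_r\,\Pr[N(j)=i,\text{ no link of }r\setminus\{j\}\text{ is full}]. \label{eq:balance}
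\end{equation}

We need two further consequences of~\eqref{eq:pf}. First, if $\nu'_r=\nu_re^{h_r}$, then
\begin{equation}
Z(\nu',C)=Z(\nu,C)\,\expect\, e^{\sum_rh_rN_r}. \label{eq:tilt}
\end{equation}
Second, given the calls that use link $j$, the other calls have the law~\eqref{eq:pf} for the leftover capacities, with the capacity of $j$ set to zero.

\section{Technical results}
\label{sec:tr}

The first lemma shows that the rate function obeys an analogue of~\eqref{eq:ode}, with the true ratios replaced by their estimates.

\begin{lemma}\label{lem:deriv}
For $C\ge0$, the function $t\mapsto B(t\nu,C)$ tends to zero as $t\downarrow0$. For $t>0$, it is differentiable with derivative $\sum_r\nu_r\hat a_r(t)$, where $\hat a_r(t)$ is the estimate for traffic $t\nu$.
\end{lemma}

\begin{proof}
Write $F_t$ and $G_t$ for the functions of Section~\ref{sec:ld} at traffic $t\nu$. The first claim follows from $0=F_t(0)\le B(t\nu,C)\le G_t(0)\le t|\nu|$. Let $\rho$ and $\hat x$ belong to the fixed point at $t_0>0$. By Lemma~\ref{lem:dual}, $F_t(\hat x)\le B(t\nu,C)\le G_t(\rho)$, with equality at $t=t_0$. Both bounds are smooth in $t$, and both have derivative $|\hat x|/t_0$ at $t_0$.
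\end{proof}

The second lemma passes from the logarithmic scale to order-one probabilities.

\begin{lemma}\label{lem:tilt}
Suppose that $\log Z(\nu,C)\ge B(\nu,C)-\eta_1$, and that $\log Z(\nu',C)\le B(\nu',C)+\eta_2$ whenever $0<\nu'_r\le\sqrt e\,\nu_r$ for all $r$. Then
\[
\sum_r\nu_r(a_r-\hat a_r)^2\le4(\eta_1+\eta_2).
\]
\end{lemma}

\begin{proof}
Let $h_r=(a_r-\hat a_r)/2\in[-\frac12,\frac12]$ and $\nu'_r=\nu_re^{h_r}$. Jensen's inequality, \eqref{eq:tilt} and~\eqref{eq:ratio} give
\[
\log Z(\nu',C)-\log Z(\nu,C)\ge\sum_r\nu_ra_rh_r .
\]
Next, apply Lemma~\ref{lem:dual} to the traffic $\nu'$, taking for $\sigma$ the fixed-point loads of $\nu$. Since $e^h-1\le h+h^2$ for $|h|\le\frac12$,
\[
B(\nu',C)-B(\nu,C)\le\sum_r\nu_r\hat a_r(e^{h_r}-1)\le\sum_r\nu_r(\hat a_rh_r+h_r^2).
\]
Subtracting, we find $\sum_r\nu_r\big((a_r-\hat a_r)h_r-h_r^2\big)\le\eta_1+\eta_2$. The left side equals $\frac14\sum_r\nu_r(a_r-\hat a_r)^2$.
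\end{proof}

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:local}}\label{sec:prooflocal}
Let $\beta_j=\alpha_j$ for $j\in r$ and $\beta_j=0$ otherwise. Apply Lemma~\ref{lem:dual} to the capacities $C-1_r$, with $\sigma$ equal to the fixed-point loads $\rho$ of the capacities $C$. Then
\[
p_j=(1-\beta_j)q_j,\qquad m_j=(1-\beta_j)\hat x(j),\qquad w_s=\hat x_s\prod_{j\in s}(1-\beta_j).
\]
For $j\in r$, reducing the capacity changes the term $\log z-m$ of link $j$ by $\log q_j+\beta_j\hat x(j)$. Consequently, the value $G$ for the reduced capacities satisfies
\[
G-B(\nu,C)-\log\hat a_r=\sum_s\hat x_s\Big(\prod_{j\in s}(1-\beta_j)-1+\sum_{j\in s}\beta_j\Big).
\]
By the Bonferroni inequalities, the bracket lies between $0$ and $\sum_{\{j,l\}\subset s}\beta_j\beta_l$. Therefore,
\begin{equation}
0\le G-B(\nu,C)-\log\hat a_r\le\sum_{\{j,l\}\subset r}\hat x(j,l), \label{eq:G}
\end{equation}
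and the upper bound on $d_r$ follows from $B(\nu,C-1_r)\le G$.

For the lower bound, note that every link $l$ satisfies
\[
0\le m_l-w(l)\le(1-\beta_l)\sum_{j\in r\setminus\{l\}}\alpha_j\hat x(j,l).
\]
If the reduced capacity of $l$ is positive, then $p_l=(1-\beta_l)q_l>0$, and the Cauchy--Schwarz inequality gives
\[
\frac{(m_l-w(l))^2}{2p_l}\le\frac{k}{2q_l}\sum_{j\in r\setminus\{l\}}\alpha_j^2\,\hat x(j,l)^2 .
\]
Summing over $l$, and combining the second part of Lemma~\ref{lem:dual} with the left inequality in~\eqref{eq:G}, completes the proof.

\subsection{Proof of Theorem~\ref{thm:diverse}}\label{sec:proofdiverse}
Write $S=S(\nu)$ and $B_t(C)=B(t\nu,C)$. For $t>0$, let $q$, $\hat a$, $\hat x$, $\alpha$ and $d_r$ refer to the traffic $t\nu$ and the capacities $C$, and define
\[
R_t(C):=\sum_{r\text{ open}}\nu_r\hat a_r\,(e^{d_r}-1).
\]
By Lemma~\ref{lem:deriv} and the definition of $d_r$,
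\begin{equation}
\frac{d}{dt}e^{B_t(C)}=\sum_{r\text{ open}}\nu_r\,e^{B_t(C-1_r)}-R_t(C)\,e^{B_t(C)}. \label{eq:approxode}
\end{equation}

The first step is to show that, for all $C\ge0$,
\begin{equation}
-ktS\le R_t(C)\le tS . \label{eq:R}
\end{equation}
Observe that $\hat x(j,l)\le t\,q_l\,\nu(j,l)$. Since $B_t$ is nondecreasing in the capacities, $\hat a_re^{d_r}\le1$. Lemma~\ref{lem:local} then gives
\[
\hat a_r(e^{d_r}-1)=\hat a_re^{d_r}(1-e^{-d_r})\le d_r\vee0\le t\sum_{\{j,l\}\subset r}\nu(j,l).
\]
Multiplying by $\nu_r$ and summing proves the upper bound. For the lower bound, we use $\nu_r\hat a_r=\hat x_r/t$, the inequality $e^d-1\ge d$, Lemma~\ref{lem:local} and~\eqref{eq:alpha}:
\[
R_t(C)\ge-\frac{k}{2t}\sum_{j:\,C_j\ge1}\hat x(j)\,\alpha_j^2\sum_{l\ne j:\,C_l\ge1}\frac{\hat x(j,l)^2}{q_l}\ge-\frac{kt}{2}\sum_j\sum_{l\ne j}\nu(j,l)^2=-ktS .
\]

In the second step, we compare~\eqref{eq:approxode} with~\eqref{eq:ode}. Let
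\[
W^+_t(C):=e^{B_t(C)+St^2/2},\qquad W^-_t(C):=e^{B_t(C)-kSt^2/2}.
\]
Both tend to one as $t\downarrow0$. By~\eqref{eq:approxode} and~\eqref{eq:R},
\[
\frac{d}{dt}W^+_t(C)\ge\sum_{r\text{ open}}\nu_rW^+_t(C-1_r),\qquad \frac{d}{dt}W^-_t(C)\le\sum_{r\text{ open}}\nu_rW^-_t(C-1_r).
\]
We claim that $W^-_t(C)\le Z(t\nu,C)\le W^+_t(C)$ for all $t>0$, and argue by induction on $\sum_jC_j$. Suppose that the claim holds for $C-1_r$ whenever $r$ is open; this is vacuous if no route is open. Then, by~\eqref{eq:ode}, the differences $W^+_t(C)-Z(t\nu,C)$ and $Z(t\nu,C)-W^-_t(C)$ have nonnegative derivatives, and they vanish as $t\downarrow 0$. This proves the claim, and $t=1$ gives~\eqref{eq:logZ}.

Finally, $S(\nu')\le eS$ whenever $\nu'\le\sqrt e\,\nu$. Lemma~\ref{lem:tilt} with $\eta_1=kS/2$ and $\eta_2=eS/2$ yields~\eqref{eq:main}.

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:proofgeneral}
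Call link $j$ {\em heavy} if $\nu(j)>M$, and {\em light} otherwise. Let $\gamma:=k|\nu|(1+\log M)/M$, and note that $\sum_j\nu(j)\le k|\nu|$. We verify the two hypotheses of Lemma~\ref{lem:tilt}.

{\em Part I: lower bound.} Let $s_j=\lceil\nu(j)/M\rceil$. Then $s_j=1$ for light links, and
\begin{equation}
s_j\ge\frac{1\vee\nu(j)}{M},\qquad s^*:=\sum_{j\text{ heavy}}s_j\le\frac{2k|\nu|}{M}. \label{eq:s}
\end{equation}
Split link $j$ into $s_j$ sublinks of capacity $c_j=\lfloor C_j/s_j\rfloor$. Replace each route $r$ by $\prod_{j\in r}s_j$ copies, one for each choice of sublinks, and divide its traffic equally among them. Tildes refer to this split network. Adding the Poisson variables of the copies of $r$ gives a Poisson variable of mean $\nu_r$, and a state that is feasible for the sublinks is feasible for the original links. Hence, $Z(\nu,C)\ge\tilde Z$ by~\eqref{eq:rep}. Two sublinks of the same link share no traffic, so~\eqref{eq:s} gives
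\[
\tilde S=\sum_{\{j,l\}}\frac{\nu(j,l)^2}{s_js_l}\le M^2\theta|\nu| .
\]
Thus, by~\eqref{eq:logZ},
\begin{equation}
\log Z(\nu,C)\ge\tilde B-\tfrac k2M^2\theta|\nu| . \label{eq:split}
\end{equation}

To bound $\tilde B$, let $b_j=s_jc_j/C_j\in[0,1]$ and $y_r=\hat x_r\prod_{j\in r}b_j$, and divide $y_r$ equally among the copies of $r$. We evaluate $\tilde F$ at this vector and compare with $B(\nu,C)=F(\hat x)$. The route terms of $\tilde F$ sum to $\sum_r\varphi_r(y_r)$, where $\varphi_r(v):=v(1+\log(\nu_r/v))$. The function $\varphi_r$ is concave with $\varphi_r(0)=0$, hence subadditive, and $\varphi_r(v)\le v\log M+\nu_r/M$ for all $v\ge0$. Since $\hat x(j)\le C_j$,
\[
\sum_r(\hat x_r-y_r)\le\sum_j(1-b_j)\hat x(j)\le\sum_j(C_j-s_jc_j)\le s^* .
\]
It follows that
\[
\sum_r\big(\varphi_r(\hat x_r)-\varphi_r(y_r)\big)\le\sum_r\varphi_r(\hat x_r-y_r)\le s^*\log M+|\nu|/M .
\]
As for the link terms, a light link has $I_{C_j}(y(j))\le I_{C_j}(\hat x(j))$. A sublink of a heavy link carries $y(j)/s_j$, which is at most $c_j$ and at most $M$. By Lemma~\ref{lem:link}(iv), its term is at most $1+\frac12\log M$. Altogether,
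\[
B(\nu,C)-\tilde B\le s^*\big(1+\tfrac32\log M\big)+|\nu|/M\le3\gamma .
\]
In view of~\eqref{eq:split}, we may take $\eta_1=\frac k2M^2\theta|\nu|+3\gamma$.

{\em Part II: upper bound.} Fix $\nu'\le\sqrt e\,\nu$. In this part, $q$, $\rho$ and $\hat x$ refer to the fixed point for $(\nu',C)$, while heavy links are still defined by $\nu$. Delete the heavy links, give route $r$ the traffic $\nu'_r\prod_{j\in r,\ j\text{ heavy}}q_j$, and mark the resulting network by a circle. Since $\ind{n(j)\le C_j}\le q_j^{\,n(j)-C_j}$,
\[
\log Z(\nu',C)\le\log Z^\circ-\sum_{j\text{ heavy}}C_j\log q_j .
\]
A route that has lost all its links adds its traffic to each of $\log Z^\circ$, $B^\circ$ and $G^\circ$, so Lemma~\ref{lem:dual} and~\eqref{eq:logZ} remain valid. Only pairs of light links contribute to $S^\circ$, and hence $S^\circ\le eM^2\theta|\nu|$. Lemma~\ref{lem:dual}, with $\sigma_j=\rho_j$ on the light links, gives
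\[
B^\circ\le B(\nu',C)-\sum_{j\text{ heavy}}\big(\log z_{C_j}(\rho_j)-\hat x(j)\big).
\]
Combining these bounds with Lemma~\ref{lem:link}(iii), we obtain
\[
\log Z(\nu',C)-B(\nu',C)\le\frac e2M^2\theta|\nu|+\sum_{j\text{ heavy}}\Big((C_j-\hat x(j))\log\frac1{q_j}+I_{C_j}(\hat x(j))\Big).
\]
The first term in the bracket is at most $(C_j-\hat x(j))(1/q_j-1)\le1$, by Lemma~\ref{lem:link}(ii). A heavy link has $\nu(j)>1$, so $\lceil\hat x(j)\rceil\le\sqrt e\,\nu(j)+1\le e\,\nu(j)$. By Lemma~\ref{lem:link}(iv), the bracket is at most
\[
\tfrac52+\tfrac12\log\nu(j)\le\tfrac52\big(1+\log\nu(j)\big)\le\tfrac52\,\nu(j)\,\frac{1+\log M}{M},
\]
because $(1+\log v)/v$ decreases for $v\ge1$. We may therefore take $\eta_2=\frac e2M^2\theta|\nu|+\frac52\gamma$.

Lemma~\ref{lem:tilt} now gives the first claim. For the second, choose $M=\lceil\theta^{-1/3}\rceil\le2\theta^{-1/3}$, and use $8k+24\le20k$.

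\subsection{Proof of Theorem~\ref{thm:converse}}\label{sec:proofconverse}
By~\eqref{eq:pairs} and $\theta_{jl}\le1$, we may assume that $\theta_0\le\binom k2$. Let $M=k^2/\theta_0\ge2$, and call a pair of links {\em strong} if $\theta_{jl}\ge1/M$. By~\eqref{eq:pairs}, the other pairs contribute at most $\theta_0|\nu|/2$ to $\theta|\nu|$. No pair contributes more than one, so there are at least $\theta_0|\nu|/2$ strong pairs. By~\eqref{eq:theta}, a strong pair has $\nu(j,l)\ge1/M$ and $\nu(j),\nu(l)\le M$. Since $\sum_{l\ne j}\nu(j,l)\le k\nu(j)$, each link lies in at most $kM^2$ strong pairs. A greedy choice thus gives a family $\mathcal P$ of disjoint strong pairs with $|\mathcal P|\ge\theta_0|\nu|/(4kM^2)$.

Define
\[
g:=\frac1{2M(1+M)^5},\qquad\tau:=\frac{g}{2(2M+4)},\qquad p:=\frac{\tau}{4kM}.
\]
Keep each pair of $\mathcal P$ independently with probability $p$. Give unit capacity to the links of the kept pairs and, for the moment, infinite capacity to all other links, which amounts to deleting them. A route that meets a kept pair is {\em clean} if it meets no other kept pair. A kept pair is {\em good} if the routes that meet it and are not clean have total traffic at most $\tau$. Given that a pair is kept, this traffic has mean at most $2Mkp=\tau/2$. By Markov's inequality, some outcome has at least $p|\mathcal P|/2$ good pairs. Fix such an outcome.

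Consider a good pair $\{j,l\}$. Let $b_1$, $b_2$ and $w$ be the clean traffic that uses $j$ but not $l$, $l$ but not $j$, and both. Then $w\ge1/M-\tau\ge1/(2M)$, and
\[
D:=(1+b_1)(1+b_2)+w\in[1,(1+M)^2].
\]
All clean routes through both links have the same acceptance probability $a$, namely the probability that no call uses $j$ or $l$. They also have the same estimate $\hat a=q_jq_l$.

To bound $a$ from below, drop the constraints of the other links for the calls that use $j$ or $l$. This bounds the partition function by the product of a two-link partition function and that of the remaining routes, which gives
\[
\frac1a\le(1+b_1+\tau)(1+b_2+\tau)+w+\tau\le D+(2M+4)\tau .
\]
Hence, $a\ge1/D-g/2$.

To bound $\hat a$ from above, let $b_1^*\ge b_1$, $b_2^*\ge b_2$ and $w^*\ge w$ be the corresponding traffic over all routes, each thinned by the factors $q$ of its other links. For unit capacities, \eqref{eq:efp} reads
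\[
(1+b_1^*)q_j=1-w^*\hat a=(1+b_2^*)q_l .
\]
Therefore, $(1+b_1)(1+b_2)\hat a\le(1-w\hat a)^2$, or equivalently $D\hat a\le1-w\hat a(1-w\hat a)$. Since $q_j,q_l\ge1/(1+M)$ and $1-w\hat a\ge q_j$, we conclude that $\hat a\le1/D-g$.

Each good pair thus contributes at least $wg^2/4\ge g^2/(8M)$ to $|\nu|\err$, and different pairs have different clean routes. It follows that
\[
\err\ge\frac p2\cdot\frac{\theta_0}{4kM^2}\cdot\frac{g^2}{8M}=:2\delta .
\]
Finally, replace the infinite capacities by an integer $c$, and let $c\to\infty$. The true probabilities converge by~\eqref{eq:rep} and~\eqref{eq:ratio}. The links of capacity $c$ have $q_j\ge u_c(\nu(j))\to1$, so every limit point of the fixed points solves~\eqref{eq:efp} with these links deleted. By uniqueness, the estimates converge as well, and $\err\ge\delta$ for large $c$.

\subsection{Proof of Theorem~\ref{thm:two}}\label{sec:prooftwo}
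Let $\mu=M/(1+M)$. By Lemma~\ref{lem:link}(ii), for $c\ge1$ and $0<\sigma\le M$, the derivative of $-\log u_c(\sigma)$ is nonnegative, at most $1$, and at most $\mu/\sigma$. Hence, for $\sigma,\sigma'\in[0,M]$ and $D,\eta\ge0$,
\begin{equation}
\sigma'\le e^D\sigma+\eta\quad\Longrightarrow\quad\log u_c(\sigma)-\log u_c(\sigma')\le\mu D+\eta . \label{eq:contr}
\end{equation}
In this proof, $q_j(\cdot)$ and $\rho_j(\cdot)$ denote the fixed point as a function of the capacities, and $f_j(\cdot)$ denotes the true probability that link $j$ is not full. If the capacity of $j$ is zero, then $f_j=q_j=0$.

We first show that the fixed point is stable. Let $C',C''\ge0$ agree outside a set $T$ of $s$ links. Let $D'$ be the maximum of $|\log(q_l(C')/q_l(C''))|$ over the links $l\notin T$ of positive capacity. For such a link, $\rho_l(C'')\le e^{D'}\rho_l(C')+s\epsilon$, and the same holds with $C'$ and $C''$ exchanged. By~\eqref{eq:contr}, $D'\le\mu D'+s\epsilon$, that is,
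\begin{equation}
D'\le(1+M)s\epsilon . \label{eq:stab}
\end{equation}
Since $|q_l(C')-q_l(C'')|\le D'$ for $l\notin T$, every link $j$ satisfies
\begin{equation}
|\rho_j(C')-\rho_j(C'')|\le s\epsilon+MD'\le(1+M)^2s\epsilon . \label{eq:stab2}
\end{equation}

Next, let $D<\infty$ be the maximum of $|\log(f_j(C')/q_j(C'))|$ over all $0\le C'\le C$ and all $j$ with $C'_j\ge1$. Fix such $C'$ and $j$, write $c=C'_j$, and condition on a configuration of fewer than $c$ calls through $j$. By Appendix~\ref{sec:pr}, the other calls form a loss network whose capacities $C''\le C'$ differ from $C'$ on at most $\bar C$ links. The conditional rate at which calls through $j$ are accepted is
\[
\sigma=\sum_{r=\{j\}}\nu_r+\sum_{l\ne j}\nu(j,l)f_l(C''),
\]
which is within a factor $e^{\pm D}$ of $\rho_j(C'')$. By~\eqref{eq:contr} and~\eqref{eq:stab2},
\begin{equation}
|\log u_c(\sigma)-\log q_j(C')|\le\mu D+(1+M)^2\bar C\epsilon . \label{eq:sigma}
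\end{equation}
Let $\sigma_-$ and $\sigma_+$ be the smallest and largest values of $\sigma$ over these configurations. By~\eqref{eq:balance}, for $i<c$,
\[
\sigma_-\Pr[N(j)=i]\le(i+1)\Pr[N(j)=i+1]\le\sigma_+\Pr[N(j)=i].
\]
Iterating these inequalities down from $i=c-1$ and normalizing gives $u_c(\sigma_+)\le f_j(C')\le u_c(\sigma_-)$. Then~\eqref{eq:sigma} implies $D\le\mu D+(1+M)^2\bar C\epsilon$, so that $D\le(1+M)^3\bar C\epsilon$.

This proves the theorem for routes with one link. For $r=\{j,l\}$, \eqref{eq:ratio} gives $a_r=f_j(C)f_l(C-e_j)$. By~\eqref{eq:stab} with $s=1$, we obtain $|\log(a_r/\hat a_r)|\le2D+(1+M)\epsilon$, which completes the proof.

\subsection{Proof of Theorem~\ref{thm:three}}\label{sec:proofthree}
Fix an integer $b\ge200\vee(18/\epsilon)$, and let $\bar q$ be the positive root of
\[
1/\bar q=1+18\bar q^2+\bar\xi,\qquad\text{where }\bar\xi:=18\bar q^2/b .
\]
Evaluating the increasing function $q+18(1+1/b)q^3$ at $0.33$ and at $1/3$ shows that $0.33<\bar q<1/3$.

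The links have unit capacity and form a rooted tree, with the root at level $H$ and the leaves at level $0$. Each link above level $0$ has $2b$ children, grouped in $b$ pairs. Each pair forms, with its parent, a route of traffic $18/b$. In addition, each leaf has a one-link route of traffic $2$, and the root has a one-link route $r_0$ of traffic $\bar\xi$. The bounds on $\nu(j)$ and $\nu(j,l)$ hold for every $H\ge1$.

We first compute the true acceptance probability. Let $f_n$ be the probability that a link at level $n$ is free in the subnetwork formed by that link and its descendants, without $r_0$. Splitting the partition function according to the call that uses the link gives $1/f_0=3$ and $1/f_n=1+18f_{n-1}^2$. Hence, $f_n=1/3$ for all $n$, and
\[
a_{r_0}=1/(3+\bar\xi)\in(0.33,1/3).
\]

By uniqueness, the fixed point takes a common value $q_n$ at level $n$, and $\hat a_{r_0}=q_H$. With $q_{-1}:=1/3$, the equations~\eqref{eq:efp} become
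\[
1/q_n=1+18q_{n-1}^2+\xi_n,\qquad0\le n\le H,
\]
where $\xi_H=\bar\xi$, and $\xi_n=18q_nq_{n+1}/b$ for $n<H$. Let $v_n=|q_n-\bar q|$, $v_{H+1}=0$ and $V_n=v_n\vee v_{n+1}$. Then $|\xi_n-\bar\xi|\le36V_n/b\le0.18V_n$.

Suppose that $V_n\le0.01$ for some $0\le n\le H$. Then $q_n\ge0.32$, and subtracting the equation for $\bar q$ yields
\[
18\,|q_{n-1}^2-\bar q^2|\le\frac{v_n}{0.32\cdot0.33}+0.18V_n\le9.7V_n .
\]
In particular, $q_{n-1}^2\ge0.33^2-0.0054>0.32^2$, so $q_{n-1}+\bar q\ge0.65$ and
\[
v_{n-1}\le\frac{9.7}{18\cdot0.65}\,V_n\le0.9V_n .
\]
Consequently, if $v_H\le0.01$, then $V_n$ is nonincreasing down the tree and shrinks by a factor $0.9$ every two levels, so that $v_{-1}\le0.9^{\lfloor H/2\rfloor}$. However, $v_{-1}=1/3-\bar q$ is positive and does not depend on $H$. For large $H$, we must therefore have $|q_H-\bar q|>0.01$. Since $|a_{r_0}-\bar q|<0.004$, it follows that $|a_{r_0}-\hat a_{r_0}|>1/200$.

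\end{document}
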